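\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thrm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Aut}{\mathrm{Aut}\,}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\tg}{\mathrm{tg}}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\db}{\bar{\partial}}

\title{\textbf{On a trace identity for the derivation algebra of the Chen Lie algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Enomoto and Satoh that the degree one part and Morita's trace maps give the abelianization of the positive degree derivation algebra of the Chen Lie algebra. We regard this algebra as a module over a polynomial ring, and observe that its commutator subalgebra is spanned by the elements $\Tr(E)D-\Tr(D)E$. The inverse of the trace can then be written down. The proof works over $\Z$, and extends the theorem from rank $n \geq 4$ to every rank $n \geq 2$.

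Next, we give short proofs of two other theorems of the same authors: the irreducible decomposition of the derivation algebra of the free Lie algebra, and the non-triviality of the second cohomology classes defined by the exterior trace.
\end{abstract}

\section{Introduction}

Let $F_n$ be the free group on $x_1, \ldots, x_n$, and $H$ its abelianization. The graded Lie algebras associated to the lower central series of $F_n$ and of its maximal metabelian quotient are the free Lie algebra $\LL_n$ and the Chen Lie algebra $\LL_n^M$. The Johnson homomorphisms of the automorphism groups of these two groups take values in the Lie algebras $\Der^+(\LL_n)$ and $\Der^+(\LL_n^M)$ of derivations of positive degree. (See \cite{Sur} for a survey.)

\vspace{0.5em}

Morita \cite{Mor} introduced trace maps $\Tr_{[k]}$ from the degree $k$ derivations to the symmetric power $S^k H$. He later conjectured that, together with the degree one part, they give the abelianization of $\Der^+(\LL_n)$. In a stable range, this follows over $\Q$ from a theorem of Kassabov \cite{Kas}, and it was proved over $\Z$ by Morita, Sakasai and Suzuki \cite{MSS}. For the Chen Lie algebra, Enomoto and Satoh \cite[Theorem 3]{ES} proved the corresponding statement in all degrees, for $n \geq 4$. Our main purpose is to give a simpler proof of their theorem, which also covers $n=2$ and $3$.

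\begin{thrm}[$=$ Theorem \ref{T-Chen}]\label{I-1}
For any $n \geq 2$, the identity map in degree one and Morita's trace maps in degrees $k \geq 2$ induce an isomorphism
\[ (\Der^+(\LL_n^M))^{\ab} \cong (H^* \otimes_{\Z} \Lambda^2 H) \oplus \bigoplus_{k \geq 2} S^k H. \]
\end{thrm}

The only earlier proof we know is that of \cite{ES}. It takes from Morita the vanishing of the traces on brackets. It then reduces a set of monomial generators by four lemmas, whose proofs are referred to Satoh \cite{S09}. The reduction distinguishes cases according to coincidences among the indices, and needs an index different from three given ones.

Here we treat all degrees at once. The algebra $\Der^+(\LL_n^M)$ is a module over $\Z[x_1, \ldots, x_n]$, the traces form a single linear form $\Tr$ on it, and
\[ [x_j^* \otimes u, \, x_i^* \otimes v] = \Tr(E) \cdot D - \Tr(D) \cdot E
   \hspace{1em} \text{for} \hspace{0.5em} D = x_i^* \otimes u, \hspace{0.5em} E = x_j^* \otimes v. \]
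This identity replaces both Morita's result and the four lemmas. The whole proof is contained in Sections \ref{S-Pre} and \ref{S-Chen}, and starts from the definitions.

The tools are classical. Fox derivatives \cite{Fox} and Jacobian matrices were applied to free metabelian groups by Bachmuth \cite{Bac}, and their Lie analogues come from the wreath products of Shmel'kin \cite{Shm}. (See \cite[Section 3]{Umi} for an account, and \cite{BD} for related work in characteristic zero.) A formula for the Jacobian matrix of a bracket of derivations, in any variety of algebras, can be found in Shestakov and Umirbaev \cite[Section 3]{SU}. In these terms our identity is the commutator of two matrices of rank one. What we add is the observation that its coefficients become traces when $x_i^*$ and $x_j^*$ are exchanged, and that this determines the abelianization.

\vspace{0.5em}

In the rest of the paper, which is independent of Section \ref{S-Chen}, we reprove Theorems 1 and 4 of \cite{ES}. Let $\mathcal{C}_n^{\Q}(k)$ be the module of coinvariants of $H_{\Q}^{\otimes k}$ under the group $\Cyc_k \subset \mathfrak{S}_k$ of cyclic permutations.

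\begin{thrm}[$=$ Proposition \ref{P-Dec}]\label{I-2} Let $k \geq 1$.
\begin{enumerate}
\item[$(1)$] The multiplicity of an irreducible $\GL(n,\Q)$-module $L^{\lambda}$ in $\mathcal{C}_n^{\Q}(k)$ is $\dim (S^{\lambda})^{\Cyc_k}$ if $\lambda$ is a partition of $k$, and is zero otherwise.
\item[$(2)$] For $n \geq k+2$,
\[ \Der^+(\LL_{n,\Q})(k) \cong H_{\Q}^{\otimes k} \oplus \bigoplus_{\mu \vdash k+1} [L^{\mu} : \LL_{n,\Q}(k+1)] \, L^{\{\mu;(1)\}}. \]
\end{enumerate}
\end{thrm}

In \cite{ES}, part (2) is deduced from Klyachko's theorem, Frobenius reciprocity and Mackey's formula. We use instead the well-known fact that the Lie elements which are linear in one letter form a copy of the tensor algebra on the other letters. (This is a special case of Lazard elimination; see \cite{Reu}.)

\vspace{0.5em}

Finally, let $N_{n,k}$ be the free nilpotent group of rank $n$ and class $k$, and $T_{n,k}$ the image of $\Aut F_n$ in $\Aut N_{n,k}$. We write $\tau_k$ for the Johnson homomorphism, $\Tr_{[1^k]}$ for the trace with values in $\Lambda^k H$, and $\tg$ for the transgression.

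\begin{thrm}[$=$ Proposition \ref{P-Coh}]\label{I-3} Let $2 \leq k \leq n$.
\begin{enumerate}
\item[$(1)$] If $k$ is even, then $\tg(\Tr_{[1^k]} \circ \tau_k) \neq 0$ in $H^2(T_{n,k}, \Lambda^k H_{\Q})$.
\item[$(2)$] If $k \geq 3$, then $\tg(\Tr_{[1^k]}) \neq 0$ in $H^2(\Aut N_{n,k}, \Lambda^k H_{\Q})$.
\end{enumerate}
\end{thrm}

The proof in \cite{ES} computes first cohomology groups from Nielsen's presentation of $\Aut F_n$ and the Bryant--Gupta generators of $\Aut N_{n,k}$. We only evaluate the trace on one commutator in each case. The remaining Theorem 2 of \cite{ES} is obtained there by combining Pieri's formula with cokernels computed in earlier papers, and we do not revisit it.

\tableofcontents

\section{Preliminaries}\label{S-Pre}

In this section, we set up the derivation algebras and express the trace maps by Fox derivatives.

\subsection{Notation and conventions}

\begin{itemize}
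\item We assume $n \geq 2$. The basis of $H$ is denoted by $x_1, \ldots, x_n$, and the dual basis of $H^* := \mathrm{Hom}_{\Z}(H,\Z)$ by $x_1^*, \ldots, x_n^*$.
\item We set $A := \bigoplus_{k \geq 0} S^k H = \Z[x_1, \ldots, x_n]$.
\item Iterated brackets are left-normed: $[u_1, \ldots, u_k] := [[u_1, \ldots, u_{k-1}], u_k]$. The bracket of derivations is $[D,E] := D \circ E - E \circ D$.
\item The degree $k$ part of a graded module $X$ is $X(k)$, and $X_{\Q} := X \otimes_{\Z} \Q$.
\end{itemize}

\subsection{Free Lie algebra $\LL_n$ and trace maps}

We regard the free Lie algebra $\LL_n$ over $\Z$ as a Lie subalgebra of the tensor algebra $T(H)$, and set $\LL_n' := [\LL_n, \LL_n]$. A derivation of $\LL_n$ can be prescribed freely on the generators, so that $\Der^+(\LL_n)(k) = H^* \otimes_{\Z} \LL_n(k+1)$ for $k \geq 1$. Here $x_i^* \otimes u$ is the derivation which sends $x_i$ to $u$ and the other generators to $0$.

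Each $u \in \LL_n$ is uniquely written as $u = \sum_i x_i \, \partial_i(u)$ with $\partial_i(u) \in T(H)$. From $[u,v]=uv-vu$, we have
\begin{equation}\label{eq-Fox}
 \partial_i(x_j) = \delta_{ij}, \hspace{2em} \partial_i([u,v]) = \partial_i(u) \, v - \partial_i(v) \, u.
\end{equation}
The contraction map is
\[ \Phi^k : H^* \otimes_{\Z} \LL_n(k+1) \rightarrow H^{\otimes k}, \hspace{2em} x_i^* \otimes u \mapsto \partial_i(u). \]
Its compositions with the projections onto $S^k H$ and $\Lambda^k H$ are, by definition, Morita's trace $\Tr_{[k]}$ and the exterior trace $\Tr_{[1^k]}$. These maps are $\GL(n,\Z)$-equivariant.

\subsection{Chen Lie algebra $\LL_n^M$ and its derivations}

The Chen Lie algebra is the free metabelian Lie algebra $\LL_n^M = \LL_n/[\LL_n', \LL_n']$. (It agrees with the graded Lie algebra of the free metabelian group by \cite{Che}.) For $u$ in $\LL_n$ or $\LL_n^M$, let $\bar{u} \in H \subset A$ be its degree one part.

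The ideal $B := \bigoplus_{k \geq 2} \LL_n^M(k)$ is abelian. Hence the operators $u \mapsto [u,x_a]$ on $B$ commute by the Jacobi identity, and make $B$ an $A$-module with
\begin{equation}\label{eq-mod}
 [u,v] = \bar{v} \cdot u \hspace{2em} (u \in B, \,\, v \in \LL_n^M).
\end{equation}
Let $\db_i : \LL_n \rightarrow A$ be $\partial_i$ followed by the ring homomorphism $T(H) \rightarrow A$. The latter sends a Lie element $u$ to $\bar{u}$, so (\ref{eq-Fox}) gives
\begin{equation}\label{eq-FoxM}
 \db_i(x_j) = \delta_{ij}, \hspace{2em} \db_i([u,v]) = \bar{v} \, \db_i(u) - \bar{u} \, \db_i(v).
\end{equation}
Thus $\db_i$ vanishes on $[\LL_n', \LL_n']$, and is defined on $\LL_n^M$. Taking $u \in B$ and $v = x_a$ in (\ref{eq-FoxM}), we see that $\db_i$ is $A$-linear on $B$.

\vspace{0.5em}

Every derivation of $\LL_n$ preserves $[\LL_n', \LL_n']$. Therefore derivations of $\LL_n^M$ can also be prescribed freely on the generators, and
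\[ \g := \Der^+(\LL_n^M) = H^* \otimes_{\Z} B. \]
We make $\g$ a graded $A$-module by $p \cdot (x_i^* \otimes u) := x_i^* \otimes (p \cdot u)$. Since $\LL_n^M$ is spanned by left-normed brackets of the generators,
\begin{equation}\label{eq-gen}
 \g(k) = \sum_{a=1}^n x_a \cdot \g(k-1) \hspace{2em} (k \geq 2).
\end{equation}
The map
\[ \Tr : \g \rightarrow A, \hspace{2em} x_i^* \otimes u \mapsto \db_i(u) \]
is $A$-linear. By construction, its degree k part is the map $\g(k) \rightarrow S^k H$ induced by Morita's trace $\Tr_{[k]}$.

\section{Abelianization of $\Der^+(\LL_n^M)$}\label{S-Chen}

In this section, we prove Theorem \ref{I-1}. To begin with, we describe the brackets in $\g$.

\begin{lem}\label{L-key}
As an abelian group, $[\g,\g]$ is generated by the elements
\[ \Tr(E) \cdot D - \Tr(D) \cdot E \hspace{2em} (D, E \in \g). \]
In particular, $[\g,\g]$ is an $A$-submodule of $\g$ on which $\Tr$ vanishes.
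\end{lem}
\begin{proof}
For $u \in B$ and $w \in \LL_n^M$, we have the chain rule
\[ (x_i^* \otimes u)(w) = \db_i(w) \cdot u. \]
Indeed, $D = x_i^* \otimes u$ takes values in $B$, so $D([v,w]) = \bar{w} \cdot D(v) - \bar{v} \cdot D(w)$ by (\ref{eq-mod}). The right hand side of the chain rule obeys the same recursion by (\ref{eq-FoxM}), and the two sides agree on the generators.

Now let $D = x_i^* \otimes u$ and $E = x_j^* \otimes v$, for any $u, v \in B$ and any $i$, $j$. By the chain rule, the derivation $[x_j^* \otimes u, \, x_i^* \otimes v]$ sends $x_l$ to $\delta_{il} \, \db_j(v) \cdot u - \delta_{jl} \, \db_i(u) \cdot v$. Namely,
\begin{equation}\label{eq-key}
 [x_j^* \otimes u, \, x_i^* \otimes v] = \Tr(E) \cdot D - \Tr(D) \cdot E.
\end{equation}
The left hand sides generate $[\g,\g]$, and the right hand side is additive in each of $D$ and $E$. This proves the first assertion. The second holds since the right hand side is $A$-linear in $D$ and has trace zero.
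\end{proof}

\begin{thm}\label{T-Chen}
For any $n \geq 2$, we have $\g^{\ab}(1) = H^* \otimes_{\Z} \Lambda^2 H$, and $\Tr$ induces an isomorphism $\g^{\ab}(k) \cong S^k H$ for each $k \geq 2$.
\end{thm}
\begin{proof}
There are no brackets in degree one, so $\g^{\ab}(1) = \g(1) = H^* \otimes_{\Z} \Lambda^2 H$.

For each $1 \leq a \leq n$, choose $i \neq a$ and set $t_a := x_i^* \otimes [x_i, x_a]$. Then $\Tr(t_a) = x_a$. By Lemma \ref{L-key}, $\g^{\ab}$ is an $A$-module on which $\Tr$ is defined, and in this module
\begin{equation}\label{eq-rel}
 x_a \cdot D = \Tr(D) \cdot t_a \hspace{2em} (D \in \g^{\ab}).
\end{equation}
In particular $x_a \cdot t_b = x_b \cdot t_a$. Hence $x_{a_1} \cdots x_{a_{k-1}} \cdot t_{a_k}$ is symmetric in all of its indices, and we obtain a homomorphism
\[ s : S^k H \rightarrow \g^{\ab}(k), \hspace{2em} x_{a_1} \cdots x_{a_k} \mapsto x_{a_1} \cdots x_{a_{k-1}} \cdot t_{a_k}. \]
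Since $\Tr$ is $A$-linear, $\Tr \circ s = \mathrm{id}$. For $k \geq 2$, the map $s$ is surjective by (\ref{eq-gen}) and (\ref{eq-rel}). Therefore $s$ and $\Tr$ are inverse to each other.
\end{proof}

\begin{rem}
The same proof works over any commutative ring in place of $\Z$. Moreover, the bracket of $\g$ is $A$-bilinear by (\ref{eq-key}), so (\ref{eq-gen}) gives $[\g(p),\g(q)] = S^{p+q-2}H \cdot [\g(1),\g(1)]$. Hence the kernel of $\Tr$ on $\g(k)$ equals $[\g(p), \g(q)]$ for any one choice of $p, q \geq 1$ with $p+q=k$.
\end{rem}

\section{Irreducible decomposition of $\Der^+(\LL_{n,\Q})$}\label{S-Dec}

In this section, we prove Theorem \ref{I-2}. Let $L^{\lambda}$ be the irreducible rational $\GL(n,\Q)$-module with highest weight $\lambda$, and $[L^{\lambda}:X]$ its multiplicity in $X$. For a partition $\mu$ of length $\ell(\mu) < n$, let $L^{\{\mu;(1)\}}$ be the one with highest weight $(\mu_1, \ldots, \mu_{n-1}, -1)$, as in \cite[Subsection 3.2]{ES}. Let $R^{\mu}$ be the direct sum of the $L^{\lambda}$ over the partitions $\lambda$ obtained from $\mu$ by deleting one box. We use three textbook facts. (See \cite[Lectures 6 and 15]{FH}.)
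\begin{itemize}
\item \emph{Schur--Weyl duality.} $H_{\Q}^{\otimes k} \cong \bigoplus_{\lambda \vdash k, \, \ell(\lambda) \leq n} L^{\lambda} \otimes S^{\lambda}$, where $S^{\lambda}$ is the irreducible $\mathfrak{S}_k$-module of shape $\lambda$.
\item \emph{Pieri's formula}, for $H_{\Q}^* \cong \det^{-1} \otimes \Lambda^{n-1} H_{\Q}$. If $\ell(\mu)<n$, then $H_{\Q}^* \otimes L^{\mu} \cong R^{\mu} \oplus L^{\{\mu;(1)\}}$.
\item \emph{The branching rule.} In the irreducible $\GL(n+1,\Q)$-module with highest weight $\mu$, the part of degree one in $x_{n+1}$ is isomorphic to $R^{\mu}$ as a $\GL(n,\Q)$-module.
\end{itemize}

\begin{prop}\label{P-Dec} Let $k \geq 1$.
\begin{enumerate}
\item[$(1)$] $\mathcal{C}_n^{\Q}(k) \cong \bigoplus_{\lambda \vdash k, \, \ell(\lambda) \leq n} L^{\lambda} \otimes (S^{\lambda})^{\Cyc_k}$.
\item[$(2)$] Let $n \geq k+2$ and $m_{\mu} := [L^{\mu} : \LL_{n,\Q}(k+1)]$. Then
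\[ H_{\Q}^* \otimes \LL_{n,\Q}(k+1) \cong H_{\Q}^{\otimes k} \oplus \bigoplus_{\mu \vdash k+1} m_{\mu} L^{\{\mu;(1)\}}, \]
and the second summand is the kernel of $\Phi_{\Q}^k$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Take the coinvariants of $\Cyc_k$ in Schur--Weyl duality. Over $\Q$, they are isomorphic to the invariants.

\vspace{0.5em}

(2) By Pieri's formula, the decomposition amounts to $\bigoplus_{\mu} m_{\mu} R^{\mu} \cong H_{\Q}^{\otimes k}$. The module $\LL_{n,\Q}(k+1)$ is the image of left-normed bracketing, which is an element of $\Q[\mathfrak{S}_{k+1}]$ acting on $H_{\Q}^{\otimes (k+1)}$. Thus $m_{\mu}$ is the rank of this element on $S^{\mu}$, and is the same for $n$ and $n+1$. By the branching rule, $\bigoplus_{\mu} m_{\mu} R^{\mu}$ is therefore the part of $\LL_{n+1,\Q}(k+1)$ of degree one in $x_{n+1}$.

By the Jacobi identity, this part is spanned by the brackets $[x_{n+1}, x_{j_1}, \ldots, x_{j_k}]$ with $j_1, \ldots, j_k \leq n$. From (\ref{eq-Fox}), we have
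\begin{equation}\label{eq-word}
 \partial_i([x_i, x_{j_1}, \ldots, x_{j_k}]) = x_{j_1} \cdots x_{j_k} \hspace{2em} (i \neq j_1, \ldots, j_k).
\end{equation}
Hence the $\GL(n,\Q)$-equivariant map $\partial_{n+1}$ carries this spanning family to a basis of $H_{\Q}^{\otimes k}$, and is the required isomorphism.

Finally, $\Phi_{\Q}^k$ is surjective by (\ref{eq-word}), since $n > k$. It kills the non-polynomial modules $L^{\{\mu;(1)\}}$, and by counting dimensions their sum is the whole kernel.
\end{proof}

\section{Twisted cohomology classes with coefficients in $\Lambda^k H_{\Q}$}\label{S-Coh}

In this section, we prove Theorem \ref{I-3}. Throughout, $2 \leq k \leq n$.

\subsection{Johnson homomorphisms and the transgression}

For $1 \leq p \leq k$, let $I(p)$ be the kernel of the surjection $\Aut N_{n,k+1} \rightarrow \Aut N_{n,p}$. We use the following standard facts, which go back to Andreadakis \cite{And}. (See also \cite[Section 3]{Sur}.) The Johnson homomorphism
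\[ \tau_p : I(p) \rightarrow H^* \otimes_{\Z} \LL_n(p+1), \hspace{2em} \sigma \mapsto (x \mapsto x^{-1} x^{\sigma}) \]
is surjective, because an endomorphism of $N_{n,k+1}$ inducing the identity on $H$ is invertible. For $p=k$ it is an isomorphism. If $\alpha \in I(1)$ and $\beta \in I(k-1)$, then
\begin{equation}\label{eq-John}
 [\alpha, \beta] \in I(k), \hspace{2em} \tau_k([\alpha,\beta]) = \pm [\tau_1(\alpha), \tau_{k-1}(\beta)],
\end{equation}
where the sign depends only on conventions.

Let $G$ be $T_{n,k+1}$ or $\Aut N_{n,k+1}$, and set $K := G \cap I(k)$. Then $G/K$ is $T_{n,k}$ or $\Aut N_{n,k}$ respectively. With $M := \Lambda^k H_{\Q}$, the five term exact sequence contains
\[ H^1(G,M) \rightarrow \mathrm{Hom}(K,M)^{G/K} \xrightarrow{\tg} H^2(G/K,M). \]
In both cases, the class in Theorem \ref{I-3} is $\tg(f)$ for $f := \Tr_{[1^k]} \circ \tau_k|_K$.

\begin{lem}\label{L-tg}
Suppose that $\alpha \in G \cap I(1)$ and $\beta \in G \cap I(k-1)$ satisfy
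\[ \Tr_{[1^k]}([\tau_1(\alpha), \tau_{k-1}(\beta)]) \neq 0. \]
Then $\tg(f) \neq 0$.
\end{lem}
\begin{proof}
If $\tg(f)=0$, then $f$ extends to a crossed homomorphism $G \rightarrow M$. Since $G \cap I(1)$ acts trivially on $M$, the extension is a homomorphism on this subgroup. Hence $f([\alpha,\beta])=0$, which contradicts (\ref{eq-John}) and the hypothesis.
\end{proof}

\subsection{Twisted cohomologies of $T_{n,k}$ and $\Aut N_{n,k}$}

\begin{prop}\label{P-Coh}
We have $\tg(f) \neq 0$ in each of the following cases:
\begin{enumerate}
\item[$(1)$] $G = T_{n,k+1}$ and $k$ is even,
\item[$(2)$] $G = \Aut N_{n,k+1}$ and $k \geq 3$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\alpha \in T_{n,k+1}$ send $x_2$ to $x_1^{-1} x_2 x_1$ and fix the other generators. Then $D := \tau_1(\alpha) = x_2^* \otimes [x_2,x_1]$. For $E = x_1^* \otimes u$ with $u \in \LL_n(k)$, we have $[D,E] = x_1^* \otimes D(u) - x_2^* \otimes [x_2,u]$. Hence, by (\ref{eq-Fox}),
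\[ \Phi^k([D,E]) = \partial_1(D(u)) - u + \partial_2(u) \, x_2. \]
Set $y := x_3 \cdots x_k \in T(H)$, with $y=1$ for $k=2$, and $\omega := x_1 \wedge \cdots \wedge x_k \neq 0$. Lie elements of degree at least three vanish in the exterior algebra, since $\Lambda^2 H$ is central in it.

\vspace{0.5em}

(1) Take $w := [x_2, \ldots, x_k]$ and $u := [x_1,w]$. Let $\beta$ conjugate $x_1$ by the group commutator corresponding to $w$ and fix the other generators. This commutator does not involve $x_1$, so $\beta$ comes from $\Aut F_n$. Thus $\beta \in G \cap I(k-1)$ and $\tau_{k-1}(\beta) = E$. From $D(u) = [x_1, D(w)]$ and $D(w) = [x_2, x_1, x_3, \ldots, x_k]$, we get
\[ \Phi^k([D,E]) = D(w) + x_2 \, y \, x_1 - u - y \, x_1 x_2. \]
Its image in $\Lambda^k H$ is $-6 \omega$ for $k=2$, and $-2\omega$ for even $k \geq 4$.

\vspace{0.5em}

(2) Take $u := [x_1, x_2, \ldots, x_k]$, and any $\beta \in I(k-1)$ with $\tau_{k-1}(\beta)=E$. From $D(u) = [x_1, [x_2,x_1], x_3, \ldots, x_k]$, we get
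\[ \Phi^k([D,E]) = (2 x_2 x_1 - x_1 x_2) \, y - u - x_1 \, y \, x_2. \]
For $k \geq 3$, its image in $\Lambda^k H$ is $-(3+(-1)^k) \, \omega$.

\vspace{0.5em}

In both cases the image is non-zero, and Lemma \ref{L-tg} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} S. Andreadakis, On the automorphisms of free groups and free nilpotent groups, Proc. London Math. Soc. (3) 15 (1965), 239--268.
\bibitem{Bac} S. Bachmuth, Automorphisms of free metabelian groups, Trans. Amer. Math. Soc. 118 (1965), 93--104.
\bibitem{BD} R. M. Bryant and V. Drensky, Dense subgroups of the automorphism groups of free algebras, Canad. J. Math. 45 (1993), 1135--1154.
\bibitem{Che} K. T. Chen, Integration in free groups, Ann. of Math. (2) 54 (1951), 147--162.
\bibitem{ES} N. Enomoto and T. Satoh, On the derivation algebra of the free Lie algebra and trace maps, Algebr. Geom. Topol. 11 (2011), 2861--2901. Numbering follows arXiv:1012.2169.
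\bibitem{Fox} R. H. Fox, Free differential calculus I, Ann. of Math. (2) 57 (1953), 547--560.
\bibitem{FH} W. Fulton and J. Harris, Representation Theory: A First Course, Graduate Texts in Mathematics 129, Springer, 1991.
\bibitem{Kas} M. Kassabov, On the automorphism tower of free nilpotent groups, Ph.D. thesis, Yale University, 2003.
\bibitem{Mor} S. Morita, Abelian quotients of subgroups of the mapping class group of surfaces, Duke Math. J. 70 (1993), 699--726.
\bibitem{MSS} S. Morita, T. Sakasai and M. Suzuki, Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra, Duke Math. J. 162 (2013), 965--1002.
\bibitem{Reu} C. Reutenauer, Free Lie Algebras, Oxford University Press, 1993.
\bibitem{S09} T. Satoh, The cokernel of the Johnson homomorphisms of the automorphism group of a free metabelian group, Trans. Amer. Math. Soc. 361 (2009), 2085--2107.
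\bibitem{Sur} T. Satoh, A survey of the Johnson homomorphisms of the automorphism groups of free groups and related topics, arXiv:1204.0876.
\bibitem{SU} I. Shestakov and U. Umirbaev, Tangent Lie algebras of automorphism groups of free algebras, arXiv:2507.20486.
\bibitem{Shm} A. L. Shmel'kin, Wreath products of Lie algebras and their application in the theory of groups, Trudy Moskov. Mat. Obshch. 29 (1973), 247--260.
\bibitem{Umi} U. Umirbaev, Automorphisms of free metabelian Lie algebras, I, arXiv:2406.12884.
\end{thebibliography}

\end{document}
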